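\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\renewcommand{\theMainThm}{\Alph{MainThm}}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}

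\title[Adiabatic limits and analytic torsion]{Adiabatic limits and analytic torsion for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For transversely oriented Riemannian foliations of odd codimension on closed manifolds of odd dimension, an analytic torsion is defined for the first term of the differentiable spectral sequence. It is proved to be equal to the Ray-Singer torsion of the ambient manifold. Nothing is assumed about the leafwise spectrum, the holonomy or the growth of the leaves. This gives a Cheeger-M\"uller theorem for the leaf space, and determines the adiabatic limit of the analytic torsion. For odd codimension, it extends the formulas of Dai-Melrose and L\"uck-Schick-Thielmann from bundles to foliations. A companion result is proved for transverse eta invariants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{s:intro}

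Consider a closed Riemannian manifold $(M,g)$ of dimension $n$, with a $C^\infty$ foliation $\calF$ of codimension $q$. Split $g$ into its parts normal and tangent to the leaves, and stretch the first one:
\[
g_h=h^{-2}g_\perp\oplus g_F\;,\qquad h>0\;.
\]
The behavior of the spectral invariants of $g_h$ in the {\em adiabatic limit\/}, $h\downarrow0$, is well understood when the leaves are the fibers of a bundle. The limit of the eta invariant was considered by Witten \cite{Witten}, and computed in \cite{BismutFreed}, \cite{Cheeger87}, \cite{BismutCheeger} and \cite{Dai}. The small eigenvalues of the Laplacian were related to the Leray spectral sequence by Mazzeo-Melrose \cite{MazzeoMelrose} and Forman \cite{Forman}. The analytic torsion was treated by Dai-Melrose \cite{DaiMelrose}, L\"uck-Schick-Thielmann \cite{LST} and Ma \cite{Ma}. For a base of odd dimension, the outcome is that the torsion of $M$ is the torsion of the first term of the spectral sequence; that is, of the base with coefficients in the cohomology of the fibers.

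The Leray spectral sequence has a version for any foliation, the {\em differentiable spectral sequence\/} $(E_k,d_k)$. \'Alvarez L\'opez and Kordyukov proved that it governs the small eigenvalues of every {\em Riemannian foliation\/} \cite{AK}. The extension of the adiabatic technique to the spectral invariants of foliations is the aim put forward in \cite{KordyukovYakovlev}. The methods used for bundles do not reach it, because they rely on a gap at zero in the spectrum of the leafwise Laplacian. Without that gap, the term $E_1$ may not be Hausdorff. Its maximal Hausdorff quotient $\widehat E_1$ is not, in general, the space of sections of a vector bundle, and no heat expansion is available on it. So even the meaning of the torsion of $E_1$ is a problem. For $q=1$, the same problem is met in Deninger's program, where regularized determinants on $\widehat E_1$ model the special values of arithmetic zeta functions \cite{Deninger}.

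We solve this problem in every odd codimension. The following is assumed in the whole paper:
\begin{quote}
{\em $\calF$ is a transversely oriented Riemannian foliation, the metric $g$ is bundle-like, and both $n$ and $q$ are odd.}
\end{quote}
Differential forms take values in a flat complex vector bundle $V$, which need not be unitary, and $(E_k,d_k)$ is the spectral sequence with these coefficients.

Suitably normalized, the transverse Hodge star operator defines an involution $\Gamma$ of $E_1$, which maps $E_1^{u,v}$ to $E_1^{q-u,v}$ (Section~\ref{ss:general}). Set
\[
\delta_1^\sharp=-\Gamma d_1\Gamma\;,\qquad
\Delta_1^\sharp=d_1\delta_1^\sharp+\delta_1^\sharp d_1\;.
\]
These operators depend only on the transverse metric. In the case of a bundle, $\Delta_1^\sharp$ is the flat Laplacian of the base, used by Braverman-Kappeler \cite{BravermanKappeler} and Cappell-Miller \cite{CappellMiller}. It is not self-adjoint in general, and so we consider its generalized eigenspaces,
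\[
E_1(\lambda)=\bigcup_{N\geq1}\ker\bigl(\Delta_1^\sharp-\lambda\bigr)^N\;,\qquad\lambda\in\C\;.
\]
They are bigraded, and preserved by $d_1$ and $\Gamma$.

\begin{MainThm}\label{mt:zeta}
We have:
\begin{itemize}

\item[(i)] Each $E_1(\lambda)$ is of finite dimension, and projects isomorphically onto the corresponding generalized eigenspace in $\widehat E_1$. It vanishes outside a closed discrete subset of $\C$, which has finitely many points with $\re\lambda\leq0$. Moreover $H(E_1(0),d_1)=E_2$.

\item[(ii)] The series
\[
\zeta_\calF(z)=\sum_{\lambda\neq0}\sum_{u,v}(-1)^{u+v}\,u\,\dim E_1^{u,v}(\lambda)\;\lambda^{-z}
\]
converges absolutely for $\re z>n/2$, and has a meromorphic extension to $\C$ that is regular at $z=0$.

\end{itemize}
\end{MainThm}

Here $-\pi<\arg\lambda\leq\pi$. The individual multiplicities in this series can be hard to compute. For example, if $\calF$ is the suspension of a homomorphism $\pi_1(B)\to\operatorname{SU}(2)$, with fiber $\operatorname{SU}(2)$, they involve the cohomology of $B$ with coefficients in all symmetric powers of $\C^2$. Nevertheless Theorem~\ref{mt:zeta} lets us define
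\[
T_\calF=\exp\bigl(-\tfrac12\re\zeta_\calF'(0)\bigr)\;.
\]

As usual, the eigenvalue zero is taken into account with determinant lines. For a graded vector space $C$ of finite dimension, let $\det C=\det C^\ev\otimes(\det C^\od)^{-1}$. Any involution $J$ of $C$ that reverses the parity defines a norm $|\cdot|_J$ on $\det C$ by
\begin{equation}\label{e:chirality norm}
\left|x\otimes(Jx)^{-1}\right|_J=1\;,\qquad0\neq x\in\det C^\ev\;.
\end{equation}
This applies to $\Gamma$ on $E_1(0)$ because $q$ is odd. On the other hand, the determinant line of a complex is canonically that of its cohomology, up to sign. So
\begin{equation}\label{e:lines}
\det E_1(0)\cong\det E_2\cong\det E_3\cong\cdots\cong\det E_\infty\cong\det H(M;V)\;.
\end{equation}
The {\em transverse analytic torsion\/} of $\calF$ is defined to be the norm
\[
\|\cdot\|_\calF=T_\calF\,|\cdot|_\Gamma
\]
on any of these lines.

Now choose a Hermitian metric on $V$, and let $\Delta_r$ be the Laplacian of $M$ on $r$-forms. With the conventions of \cite{BismutZhang}, the Ray-Singer torsion \cite{RaySinger} and the Ray-Singer norm on $\det H(M;V)$ are
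\begin{equation}\label{e:RS}
T(g)=\prod_r\bigl({\det}'\Delta_r\bigr)^{(-1)^rr/2}\;,\qquad
\|\cdot\|_\RS=T(g)\,|\cdot|_{L^2}\;.
\end{equation}
Here ${\det}'$ is the zeta regularized product of the non-zero eigenvalues, and $|\cdot|_{L^2}$ is given by the harmonic forms. Since $n$ is odd, $\|\cdot\|_\RS$ is independent of the metrics of $M$ and $V$ \cite{BismutZhang}. Our main result is the following.

\begin{MainThm}\label{mt:torsion}
For every flat vector bundle $V$, we have
\[
\|\cdot\|_\calF=\|\cdot\|_\RS
\]
via the canonical isomorphisms \eqref{e:lines}.
\end{MainThm}

Thus the non-Hausdorff part of $E_1$ makes no contribution to the torsion, whatever small denominators it may hide. By combining Theorem~\ref{mt:torsion} with \cite{Cheeger79}, \cite{Muller78}, \cite{Muller93} and \cite{BismutZhang}, we get a Cheeger-M\"uller theorem for the leaf space.

\begin{MainCor}\label{mc:CM}
If $\det V$ has a flat metric, then $\|\cdot\|_\calF$ is the Reidemeister norm of $(M,V)$. In particular, let $V=\C$, and let $e\in\det H(M;\C)$ be defined by bases of the integral cohomology modulo torsion. Then
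\begin{equation}\label{e:class number}
T_\calF\;|e|_\Gamma=\prod_r\bigl|\Tor H^r(M;\Z)\bigr|^{(-1)^r}\;.
\end{equation}
\end{MainCor}

Formula~\eqref{e:class number} has the shape of a class number formula, with regulator $|e|_\Gamma$. If $q=1$, then $\Delta_1^\sharp=-X^2$, where $X$ generates the action of the transverse flow on the leafwise cohomology. So $T_\calF$ regularizes the alternating product of the non-zero eigenvalues of $X$, and~\eqref{e:class number} is a version of Deninger's dynamical analogue of Lichtenbaum's conjectures. That analogue was proved in \cite{Deninger} under additional assumptions on the flow. See also \cite{Milnor} and \cite{Fried} for its topological side, and \cite{AKM} for regularized determinants when $n=3$.

We can now describe the adiabatic limit. Let $V=\C$. For $k\geq2$, the term $E_k$ is represented in \cite{AK} by a space $\calH_k$ of differential forms, and so it has an $L^2$ inner product. Let $|\cdot|_k$ be the induced norm on $\det E_k$. Let $T_k$ be the torsion of the finite dimensional complex $(\calH_k,d_k)$, defined like in \eqref{e:RS}; thus $T_k=1$ for $k>q$. For $k=1$, define $T_1$ by $\|\cdot\|_\calF=T_1\,|\cdot|_2$.

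\begin{MainCor}\label{mc:adiabatic}
As $h\downarrow0$, we have
\[
\log T(g_h)=-\Bigl(\sum_{u,v}(-1)^{u+v}\,u\,\dim E_\infty^{u,v}\Bigr)\log h+\sum_{k\geq1}\log T_k+o(1)\;.
\]
\end{MainCor}

When the leaves are points, Theorem~\ref{mt:torsion} is essentially the computation of the Ray-Singer norm of the refined analytic torsion \cite{BravermanKappeler}. Hence, for a bundle, $T_1$ is the usual torsion of the base with coefficients in the cohomology of the fibers. In that case Corollary~\ref{mc:adiabatic} is the formula of \cite{DaiMelrose}.

The same method applies to eta invariants. For an operator $B$ with eigenvalues $\mu$, repeated according to their algebraic multiplicity, set
\[
\eta(B,z)=\sum_{\re\mu>0}\mu^{-z}-\sum_{\re\mu<0}(-\mu)^{-z}\;,\qquad
\xi(B)=\frac{\eta(B,0)+m(B)}{2}\in\C/\Z\;,
\]
whenever this makes sense, where $m(B)$ is the number of eigenvalues with $\re\mu=0$. The {\em transverse signature operator\/} is $B_\calF^V=i\,\Gamma(d_1+\delta_1^\sharp)$, acting on the elements of $E_1$ of even total degree. Its counterpart on $M$ is the self-adjoint elliptic operator
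\[
B_M^V=\tfrac i2\bigl(\Gamma(d+\delta)-(d+\delta)\Gamma\bigr)
\]
on forms of even degree, which is a sub-signature operator in the sense of Zhang \cite{Zhang}.

\begin{MainThm}\label{mt:eta}
The function $\eta(B_\calF^V,z)$ has a meromorphic extension to $\C$ that is regular at $z=0$. If $V$ is unitary, then
\[
\xi\bigl(B_\calF^V\bigr)-\rk V\cdot\xi\bigl(B_\calF^\C\bigr)
=\xi\bigl(B_M^V\bigr)-\rk V\cdot\xi\bigl(B_M^\C\bigr)
\]
in $\C/\Z$.
\end{MainThm}

The right hand side is the topological invariant computed by the index theorem for flat bundles \cite{APS}. For bundles, formulas of this type are due to Ma-Zhang \cite{MaZhang}.

The parity of $q$ is essential in Theorem~\ref{mt:torsion}: for even $q$, the spectral sequence does not determine the torsion of $M$ (Remark~\ref{r:even}). We do not treat the additional leafwise term that appears in that case, nor Dai's formula for the full signature operator of $M$. We also leave open whether $\Delta_1^\sharp$ can be replaced by the self-adjoint Laplacian on $\widehat E_1$ used in \cite{AK}.

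Let us indicate how the proofs go. They involve no estimate as $h\downarrow0$. Instead, $d+\delta$ is modified by terms of order zero, giving a non-self-adjoint operator $D^\sharp$ with two exact properties. First, $(D^\sharp)^2$ is triangular for the bigrading, and its diagonal part is an elliptic operator that commutes with the leafwise derivative and induces $\Delta_1^\sharp$ on $E_1$. Second, $D^\sharp$ anticommutes with $\Gamma$. Together, they make the eigenvalues that are not seen in $E_1$ cancel one by one in the torsion zeta function (Section~\ref{s:spectral seq}). This gives Theorem~\ref{mt:zeta}.

The price is that $D^\sharp-d$ is not a differential, and so the usual proof of the invariance of analytic torsion fails. In Section~\ref{s:det} we compute the defect: it is the ratio between the absolute determinants of the two halves of $D^\sharp$. The tool is the multiplicativity of determinants in odd dimension, proved by Kontsevich and Vishik \cite{KV}. The two halves are exchanged by the unitary operator $\Gamma$, and Theorem~\ref{mt:torsion} follows (Section~\ref{s:torsion}).

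Finally, some related work should be mentioned. Compact operators that preserve the filtration were introduced in this subject by Sarkaria \cite{Sarkaria}. The finiteness of $E_2$ for Riemannian foliations, which is contained in Theorem~\ref{mt:zeta}, was proved in \cite{Alvarez} and \cite{Sergiescu}. The acyclicity of the non-Hausdorff part of $E_1$ is due to Masa \cite{Masa}. Torsion forms along the leaves, a different kind of invariant, were defined by Heitsch-Lazarov under assumptions on the leafwise spectrum \cite{HeitschLazarov}.

\section{Differentiable spectral sequence}\label{s:spectral seq}

\subsection{General properties}\label{ss:general}

Let $\Omega=\Omega(M;V)$, and fix any Hermitian metric on $V$. The splitting $TM=T\calF^\perp\oplus T\calF$ defines subspaces $\Omega^{u,v}$, where $u$ is the transverse degree and $v$ the tangential degree. The word {\em degree\/} alone will refer to $u+v$. We have $d=d_{0,1}+d_{1,0}+d_{2,-1}$, where the subindices are bidegrees and $d_{2,-1}$ is of order zero. From $d^2=0$ we get
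\begin{equation}\label{e:relations}
d_{0,1}^2=d_{0,1}d_{1,0}+d_{1,0}d_{0,1}
=d_{1,0}^2+d_{0,1}d_{2,-1}+d_{2,-1}d_{0,1}=0\;.
\end{equation}
The spectral sequence is defined by the subcomplexes $\Omega_k=\bigoplus_{u\geq k}\Omega^{u,\cdot}$. Thus $(E_0,d_0)=(\Omega,d_{0,1})$ and $E_1=H(\Omega,d_{0,1})$, with $d_1$ induced by $d_{1,0}$. The $C^\infty$ topology induces a topology on $E_1$, and $\widehat E_1$ is the quotient by the closure of zero. The formal adjoints of $d$ and $d_{0,1}$ are denoted by $\delta$ and $\delta_{0,-1}$.

For a real covector $\xi$, let $\iota_\xi$ be the adjoint of $\xi\wedge$, and set
\[
c(\xi)=\xi\wedge{}-\iota_\xi\;,\qquad\hat c(\xi)=\xi\wedge{}+\iota_\xi\;.
\]
If $e^1,\dots,e^q$ is a local positive orthonormal frame of the conormal bundle, let
\[
\Gamma=i^{q(q-1)/2}\,\hat c(e^1)\cdots\hat c(e^q)\;.
\]
This operator is independent of the frame.

\begin{Lem}\label{l:Gamma}
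The following properties hold:
\begin{itemize}
\item[(i)] $\Gamma$ is a unitary involution, and $\Gamma(\Omega^{u,v})=\Omega^{q-u,v}$.
\item[(ii)] $\Gamma\,(\xi\wedge)\,\Gamma=\iota_\xi$ for every conormal $\xi$.
\item[(iii)] $\Gamma$ anticommutes with $d_{0,1}$ and $\delta_{0,-1}$.
\end{itemize}
\end{Lem}

\begin{proof}
The operators $\hat c(e^j)$ are self-adjoint involutions that anticommute with each other. Each one inserts or deletes the factor $e^j$ in a monomial. This gives~(i). Since $q$ is odd, $\Gamma$ commutes with $\hat c(\xi)$ and anticommutes with $c(\xi)$ for conormal $\xi$, which gives~(ii).

Because $g$ is bundle-like, the forms $e^j$ can be chosen to be pulled back from a local quotient of $\calF$. Let $e^I$ be a product of some of them, and let $\alpha\in\Omega^{0,v}$. Then
\[
d_{0,1}(e^I\wedge\alpha)=(-1)^{|I|}e^I\wedge d_{0,1}\alpha\;,\qquad
\Gamma(e^I\wedge\alpha)=(\Gamma e^I)\wedge\alpha\;.
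\]
The form $\Gamma e^I$ is a constant multiple of the complementary product, whose degree has the opposite parity. So $\Gamma$ anticommutes with $d_{0,1}$, and therefore with its adjoint.
\end{proof}

Hence $\Gamma$ acts on $E_1$. The last formula for $\Gamma$ shows that this action depends only on the transverse metric and orientation.

\subsection{A triangular Dirac operator}\label{ss:triangular}

Consider the operators
\[
\delta^\sharp_{-1,0}=-\Gamma d_{1,0}\Gamma\;,\qquad
\delta^\sharp_{-2,-1}=-\Gamma d_{2,-1}\Gamma\;,
\]
which have the indicated bidegrees. The first one induces $\delta_1^\sharp$ on $E_1$. Define
\begin{align*}
D^\sharp&=d+\delta_{0,-1}+\delta^\sharp_{-1,0}+\delta^\sharp_{-2,-1}\;,\\
\square&=d\,\bigl(\delta_{0,-1}+\delta^\sharp_{-1,0}\bigr)+\bigl(\delta_{0,-1}+\delta^\sharp_{-1,0}\bigr)\,d\;,\\
L&=d_{0,1}\delta_{0,-1}+\delta_{0,-1}d_{0,1}+d_{1,0}\delta^\sharp_{-1,0}+\delta^\sharp_{-1,0}d_{1,0}\;.
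\end{align*}
Thus $D^\sharp$ is odd, $\square$ preserves the degree and commutes with $d$, and $L$ preserves the bidegree. An operator is said to {\em lower $v$\/} if it maps each $\Omega^{\cdot,v}$ into $\bigoplus_{w<v}\Omega^{\cdot,w}$. Operators that {\em lower the degree\/} are defined similarly.

\begin{Lem}\label{l:triangular}
The following properties hold:
\begin{itemize}
\item[(i)] $D^\sharp$ has the principal symbol of $d+\delta$. The operators $(D^\sharp)^2$, $\square$ and $L$ have the scalar principal symbol $|\xi|^2$.
\item[(ii)] $D^\sharp$ anticommutes with $\Gamma$, and $L$ commutes with $\Gamma$ and $d_{0,1}$.
\item[(iii)] $\square-L$ lowers $v$, and $(D^\sharp)^2-\square$ lowers both $v$ and the degree.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma~\ref{l:Gamma}-(ii), $\delta^\sharp_{-1,0}$ has the principal symbol of the adjoint of $d_{1,0}$. This gives~(i). Write
\begin{equation}\label{e:abc}
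D^\sharp=a+b+c\;,
\end{equation}
where
\[
a=d_{0,1}\;,\qquad b=d_{1,0}+\delta^\sharp_{-1,0}\;,\qquad
c=\delta_{0,-1}+d_{2,-1}+\delta^\sharp_{-2,-1}\;.
\]
These operators change $v$ by $1$, $0$ and $-1$, respectively. All of them anticommute with $\Gamma$, by Lemma~\ref{l:Gamma}-(iii) and the definitions. Conjugating by $\Gamma$, we see that~\eqref{e:relations} remains true when $d_{1,0}$ and $d_{2,-1}$ are replaced by $\delta^\sharp_{-1,0}$ and $\delta^\sharp_{-2,-1}$. Property~(ii) follows. Moreover both versions of \eqref{e:relations} give
\[
a^2=ab+ba=0\;,\qquad b^2+ac+ca=L\;.
\]
So $(D^\sharp)^2-L=bc+cb+c^2$ lowers $v$. On the other hand, the homogeneous components of $D^\sharp$ have degrees $1$, $-1$ and $-3$, and the first one is $d$. Hence $(D^\sharp)^2-\square$ lowers the degree. We get~(iii) by separating the component of degree zero of $(D^\sharp)^2-L$ from the other ones.
\end{proof}

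\subsection{Spectral decomposition of the term $E_1$}\label{ss:decomposition}

Let $A$ be a differential operator on a closed manifold with principal symbol $|\xi|^2$. We use the following standard facts \cite{Seeley}, \cite{Shubin}. The spectrum of $A$ is discrete, and only finitely many of its points lie outside any given sector around the positive real axis. The Riesz projection at any $\lambda\in\C$ is a smoothing operator of finite rank. The operator $A-\lambda$ is nilpotent on its image, and is a topological automorphism of its kernel in the space of $C^\infty$ sections. Finally, the sum $\zeta(A,z)=\sum_{\lambda\neq0}\lambda^{-z}$, with algebraic multiplicities, converges absolutely for $\re z>n/2$. It has a meromorphic extension to $\C$ that is regular at zero, and ${\det}'A=\exp(-\zeta'(A,0))$.

Let $P_\lambda$, $\Pi_\lambda$ and $\Pi^\sharp_\lambda$ be the Riesz projections at $\lambda$ of $L$, $\square$ and $(D^\sharp)^2$, respectively, and set $\Omega(\lambda)=\im P_\lambda$.

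\begin{Lem}\label{l:projections}
The operator $\Pi_\lambda-P_\lambda$ lowers $v$, and $\Pi^\sharp_\lambda-\Pi_\lambda$ lowers both $v$ and the degree.
\end{Lem}

\begin{proof}
Let $R=(L-\mu)^{-1}$, for $\mu$ outside the spectrum of $L$, and let $N=\square-L$. Then
\[
(\square-\mu)^{-1}=R+\sum_{j\geq1}(-RN)^jR\;,
\]
where the sum is finite and lowers $v$ by Lemma~\ref{l:triangular}-(iii). The first assertion follows by integrating around $\lambda$. The second one is proved in the same way, using $\square$ and $(D^\sharp)^2$ instead of $L$ and $\square$.
\end{proof}

\begin{Lem}\label{l:E1}
We have $E_1(\lambda)=H(\Omega(\lambda),d_{0,1})$, and Theorem~\ref{mt:zeta}-(i) holds.
\end{Lem}

\begin{proof}
Since $P_\lambda$ commutes with $d_{0,1}$, there is a topological direct sum decomposition
\[
E_1=H(\Omega(\lambda),d_{0,1})\oplus H(\ker P_\lambda,d_{0,1})\;.
\]
The first summand is Hausdorff of finite dimension. The operator $L$ induces $\Delta_1^\sharp$ on $E_1$, because $d_{0,1}\delta_{0,-1}+\delta_{0,-1}d_{0,1}$ induces zero. So $\Delta_1^\sharp-\lambda$ is nilpotent on the first summand. It is a topological automorphism of the second one, and thus of its maximal Hausdorff quotient too. This identifies the generalized eigenspaces in $E_1$ and $\widehat E_1$ with the first summand, which vanishes unless $\lambda$ is an eigenvalue of $L$.

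The two summands are the kernel and the image of a high power of $\Delta_1^\sharp-\lambda$. Hence they are preserved by $d_1$ and $\delta_1^\sharp$. For $\lambda=0$, the second one is acyclic for $d_1$, since $\Delta_1^\sharp$ is invertible and null-homotopic on it. Therefore $E_2=H(E_1(0),d_1)$.
\end{proof}

Let $\square_r$ be the restriction of $\square$ to $\Omega^r$.

\begin{Prop}\label{p:zeta}
For $\re z>n/2$, the series $\zeta_\calF(z)$ converges absolutely, and
\[
\zeta_\calF(z)=\sum_r(-1)^r\,r\,\zeta(\square_r,z)\;.
\]
\end{Prop}

\begin{proof}
The convergence follows from $\dim E_1(\lambda)\leq\dim\Omega(\lambda)$. By Lemma~\ref{l:projections}, $\Pi_\lambda$ and $P_\lambda$ have the same trace on $\Omega^r$, and thus the same rank. So the coefficient of $\lambda^{-z}$ in the right hand side is
\[
\sum_{u,v}(-1)^{u+v}\,u\,\dim\Omega^{u,v}(\lambda)
+\sum_{u,v}(-1)^{u+v}\,v\,\dim\Omega^{u,v}(\lambda)\;.
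\]
The second sum vanishes because $\Gamma$ maps $\Omega^{u,v}(\lambda)$ isomorphically onto $\Omega^{q-u,v}(\lambda)$, and $q$ is odd. For each $u$, the complex $(\Omega^{u,\cdot}(\lambda),d_{0,1})$ has the same Euler characteristic as its cohomology $E_1^{u,\cdot}(\lambda)$. Hence the first sum is the coefficient of $\lambda^{-z}$ in $\zeta_\calF(z)$.
\end{proof}

This completes the proof of Theorem~\ref{mt:zeta}, and also gives the following.

\begin{Cor}\label{c:TF}
We have $T_\calF=\prod_r|{\det}'\square_r|^{(-1)^rr/2}$.
\end{Cor}

\section{Determinants in odd dimension}\label{s:det}

The foliation plays no role in this section.

\subsection{Determinant lines}\label{ss:lines}

All canonical isomorphisms between determinant lines are considered up to sign, which is irrelevant for norms. For complexes of finite dimension, the isomorphism $\det C\cong\det H(C)$ is natural, and has the following well known properties \cite{KnudsenMumford}, \cite{Freed}:
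\begin{itemize}

\item[(a)] Suppose $(C,\partial)$ is acyclic. Choose $\kappa$ of degree $-1$ with $\kappa^2=0$ and $\partial\kappa+\kappa\partial=1$. Then $1\in\C=\det H(C)$ corresponds to $x\otimes((\partial+\kappa)x)^{-1}$ for any non-zero $x\in\det C^\ev$.

\item[(b)] Let $f:C'\to C$ induce an isomorphism in cohomology. The determinant line of its mapping cone is $\det C\otimes(\det C')^{-1}$. Its element given by~(a) is the composition $\det C'\cong\det H(C')\cong\det H(C)\cong\det C$.

\item[(c)] If $C$ is a filtered complex, with spectral sequence $E_k(C)$, then the composition
\[
\det C\cong\det E_0(C)\cong\det E_1(C)\cong\cdots\cong\det E_\infty(C)\cong\det H(C)
\]
is the canonical isomorphism.

\end{itemize}
Two properties of the norms \eqref{e:chirality norm} are immediate from their definition. If $J$ is unitary for a graded inner product, then $|\cdot|_J$ is the norm induced by that inner product. If $J$ preserves a filtration by graded subspaces, then $|\cdot|_J$ does not change by passing to the associated graded space.

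\subsection{Absolute determinants}\label{ss:absolute}

A classical pseudodifferential operator of integer order is of {\em odd class\/} if the homogeneous components of its local symbols satisfy $\sigma_j(x,-\xi)=(-1)^j\sigma_j(x,\xi)$, where $j$ is the degree of homogeneity. This class contains the differential operators and the smoothing operators. It is closed under sums, products, adjoints, and inverses of invertible elliptic operators. Let $\det$ denote the zeta regularized determinant, and $\det_F$ the Fredholm determinant.

\begin{Thm}[Kontsevich-Vishik \cite{KV}]\label{t:KV}
Let $A$ and $B$ be invertible operators of odd class on a vector bundle over a closed Riemannian manifold of odd dimension. Suppose their principal symbols are $|\xi|^{2j}$ and $|\xi|^{2k}$, with integers $j,k\geq1$. Then
\[
\det(AB)=\det A\,\det B\;.
\]
Moreover $\det(A(1+R))=\det A\,\det_F(1+R)$ if $R$ is smoothing and $1+R$ is invertible.
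\end{Thm}

To deal with cohomology, we add summands of finite dimension. An {\em augmented space\/} is an orthogonal sum $C^\infty(M;E)\oplus U$, where $E$ is a Hermitian vector bundle, possibly zero, and $U$ is a Hermitian space of finite dimension. By an operator between augmented spaces we mean a $2\times2$ matrix whose first entry is of odd class, and whose other entries have $C^\infty$ kernels. Its order and principal symbol are those of the first entry, and it is called smoothing if that entry is smoothing.

Let $\calG$ be the class of invertible operators of this type that satisfy two conditions. The summands $U$ of the source and the target must have the same dimension, and the principal symbol must be $|\xi|^m$ times a unitary map, where $m\in\Z$ is the order. The first entry of any $A\in\calG$ has index zero. So we can write
\begin{equation}\label{e:factorization}
A=(A_0\oplus w)(1+R)\;,
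\end{equation}
where $A_0\in\calG$ acts between spaces of sections, $w$ is a unitary map between the summands $U$, and $R$ is smoothing. It follows that $\calG$ is closed under composition, inverses and adjoints. Let $\calS\subset\calG$ consist of the endomorphisms with scalar principal symbol $|\xi|^{2j}$, $j\in\Z$.

\begin{Lem}\label{l:nu}
There is a function $\nu:\calG\to(0,\infty)$ with the following properties:
\begin{itemize}

\item[(i)] $\nu(AB)=\nu(A)\nu(B)$ and $\nu(A^*)=\nu(A)$. Also $\nu(A\oplus B)=\nu(A)\nu(B)$ if $A\oplus B\in\calG$, and $\nu(A)=1$ if $A$ is unitary.

\item[(ii)] $\nu(1+R)=|\det_F(1+R)|$ if $R$ is smoothing and $1+R$ is invertible.

\item[(iii)] $\nu(A)=|\det A|$ if $A\in\calS$ has positive order and acts on a space of sections.

\item[(iv)] Let $P$ be an orthogonal projection of odd class and order zero. Suppose $A\in\calS$ preserves $\im P$, and $A'=PAP+(1-P)A(1-P)$ is invertible. Then $\nu(A)=\nu(A')$.

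\end{itemize}
\end{Lem}

\begin{proof}
First we extend $\det$ to $\calS$. On a space of sections, fix some $Q\in\calS$ of order two, and set
\[
\det A=\det(AQ^k)\,(\det Q)^{-k}
\]
for large $k$. By Theorem~\ref{t:KV}, this is independent of $k$, and agrees with the previous definition in positive order. It is multiplicative, because $ABQ^{2k}$ is conjugate to $(Q^kA)(BQ^k)$ and conjugate operators have the same eigenvalues. The operators of positive order generate the group, and thus the multiplicative extension is unique. Therefore it inherits their properties: it is invariant under conjugation by $\calG$, it is multiplicative for direct sums, it satisfies $\det A^*=\overline{\det A}$, and $\det(1+R)=\det_F(1+R)$.

On an augmented space, write $A\in\calS$ as in \eqref{e:factorization} with $w=1$, and set $\det A=\det A_0\,\det_F(1+R)$. This is independent of $A_0$ by the last property. The other properties persist, by \eqref{e:factorization} and because $\det_F$ is multiplicative and invariant under conjugation.

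Now define $\nu(A)=|\det(A^*A)|^{1/2}$ for $A\in\calG$. The operator $AA^*$ is conjugate to $A^*A$, and $(AB)^*AB$ is conjugate to $(A^*A)(BB^*)$. Properties (i)--(iii) follow.

In~(iv), we have $A'\in\calS$ and $A=A'(1+N)$, with $N=PN(1-P)$. The unitary operator $1-2P\in\calG$ conjugates $1+N$ to $1-N=(1+N)^{-1}$. So $\nu(1+N)=1$.
\end{proof}

\subsection{Torsion of acyclic complexes}\label{ss:acyclic}

Let $C=\Omega\oplus U$, where $U$ is a graded Hermitian space with $\dim U^\ev=\dim U^\od<\infty$. Let $\partial$ be a differential of degree one on $C$, which is equal to $d$ modulo smoothing operators and has trivial cohomology. Then $\Delta_C=\partial\partial^*+\partial^*\partial$ is invertible by elliptic theory. The restriction of a homogeneous operator to $C^r$ is indicated with the subindex $r$. The restrictions of an odd operator $D$ to $C^\ev$ and $C^\od$ are denoted by $D^+$ and $D^-$.

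The next result is the main step in the proof of Theorem~\ref{mt:torsion}. Note that $D-\partial$ is not required to be a differential.

\begin{Prop}\label{p:defect}
Let $D$ be an odd operator on $C$, of order one, with the principal symbol of $d+\delta$. Suppose that $D-\partial$ lowers the degree, and that the component $\square_C$ of degree zero of $D^2$ is invertible. Then $D^\pm\in\calG$, and
\[
\prod_r\left(\frac{\nu(\square_{C,r})}{\nu(\Delta_{C,r})}\right)^{(-1)^rr}
=\frac{\nu(D^+)}{\nu(D^-)}\;.
\]
\end{Prop}

\begin{proof}
Since $D^2-\square_C$ lowers the degree, $D$ is invertible, and so $D^\pm\in\calG$. Let $\epsilon$ be the component of degree $-1$ of $D$. Then $\square_C=\partial\epsilon+\epsilon\partial$, which commutes with $\partial$. The orthogonal projection onto $\im\partial=\ker\partial$ is $P=\partial\partial^*\Delta_C^{-1}$. It is of odd class and order zero, and commutes with $\Delta_C$. Both $\square_C$ and its inverse preserve $\im P$. Hence
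\[
X=\square_C\Delta_C^{-1}P+(1-P)\;,\qquad
Y=P+(1-P)\,\square_C\Delta_C^{-1}(1-P)
\]
belong to $\calS$. Let $x_r=\nu(X_r)$, which equals $1$ if $P=0$ on $C^r$.

Set $D_0=\partial+\partial^*$. This operator exchanges $\im P$ and $\ker P$, and equals $\partial$ on $\ker P$. On $\ker P$ we also have
\[
\partial Y=\partial\,\square_C\Delta_C^{-1}=\square_C\Delta_C^{-1}\partial=X\partial\;.
\]
Therefore $D_0$ conjugates $Y_r$ to $X_{r+1}$, when both are extended by the identity to the other degrees. So $\nu(Y_r)=x_{r+1}$. The diagonal part of $\square_C\Delta_C^{-1}$ with respect to $P$ is $XY$. Thus Lemma~\ref{l:nu}-(iv) gives $\nu(\square_{C,r})=x_rx_{r+1}\,\nu(\Delta_{C,r})$, yielding
\begin{equation}\label{e:first}
\prod_r\left(\frac{\nu(\square_{C,r})}{\nu(\Delta_{C,r})}\right)^{(-1)^rr}
=\prod_rx_r^{(-1)^r}\;.
\end{equation}

Now let $F=\partial\epsilon+\partial^*\partial$. We have $FP=\square_CP$ and $(1-P)F=(1-P)\Delta_C$. So $F\Delta_C^{-1}$ preserves $\im P$, and its diagonal part is $X$. Hence $F\in\calS$, and
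\[
\nu(F_r)=x_r\,\nu(\Delta_{C,r})\;.
\]
On the other hand, $D_0D-F$ lowers the degree. By applying Lemma~\ref{l:nu}-(iv) repeatedly, with the projections defined by the grading, we get
\[
\nu(D_0^-)\,\nu(D^+)=\prod_{r\text{ even}}\nu(F_r)\;,\qquad
\nu(D_0^+)\,\nu(D^-)=\prod_{r\text{ odd}}\nu(F_r)\;.
\]
But $\nu(D_0^+)=\nu(D_0^-)$ because $D_0$ is self-adjoint. Moreover
\[
\prod_{r\text{ even}}\nu(\Delta_{C,r})=\nu(D_0^-)\,\nu(D_0^+)=\prod_{r\text{ odd}}\nu(\Delta_{C,r})\;.
\]
So $\nu(D^+)/\nu(D^-)=\prod_rx_r^{(-1)^r}$, and the result follows from \eqref{e:first}.
\end{proof}

\section{Torsion of the term $E_1$}\label{s:torsion}

\subsection{The generalized kernel}\label{ss:kernel}

To simplify the notation, let
\[
\Pi=\Pi_0\;,\qquad\Pi^\sharp=\Pi_0^\sharp\;,\qquad K=\im\Pi\;,\qquad\Omega'=\ker\Pi\;.
\]
The projection $\Pi$ preserves the degree and commutes with $d$. By Lemma~\ref{l:projections}, it also preserves the filtration $\Omega_k$, and induces $P_0$ on $E_0=\Omega$. So $\Omega=K\oplus\Omega'$ as filtered complexes, and Lemma~\ref{l:E1} gives
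\begin{equation}\label{e:EkK}
E_0(K)=\Omega(0)\;,\qquad E_1(K)=E_1(0)\;,\qquad E_k(K)=E_k\quad\text{for }k\geq2\;.
\end{equation}
In particular, $H(K)=H(M;V)$ and $\Omega'$ is acyclic.

We shall also use the subspaces $K_{\leq v}=K\cap\bigoplus_{w\leq v}\Omega^{\cdot,w}$. In each degree they form the same filtration as above, with a different numbering. Hence their associated graded space is again $\Omega(0)$, with the same identification $\det K\cong\det\Omega(0)$.

\begin{Lem}\label{l:A}
There is an odd operator $A\in\calG$ on $\Omega$, which equals $D^\sharp$ modulo smoothing operators and commutes with $\Pi$, such that:
\begin{itemize}
\item[(i)] $\nu(A^+)=\nu(A^-)$.
\item[(ii)] On $\Omega'$, the operators $A-d$ and $A^2-\square$ lower the degree.
\item[(iii)] The restriction $J=A|_K$ is an involution, which preserves each $K_{\leq v}$ and induces $\Gamma$ on $\Omega(0)$.
\end{itemize}
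\end{Lem}

\begin{proof}
By Lemma~\ref{l:triangular}-(ii), $\Pi^\sharp$ commutes with $\Gamma$, as well as with $D^\sharp$. So
\[
A^\sharp=D^\sharp(1-\Pi^\sharp)+\Gamma\,\Pi^\sharp
\]
is an invertible odd operator, and $\Gamma A^\sharp\Gamma=-A^\sharp(1-2\Pi^\sharp)$. The operator $\Gamma$ is unitary and odd, and the Fredholm determinant of $1-2\Pi^\sharp$ on $\Omega^\ev$ is $\pm1$. Hence $\nu((A^\sharp)^-)=\nu((A^\sharp)^+)$ by Lemma~\ref{l:nu}.

Consider the even operator
\[
W=\Pi\,\Pi^\sharp+(1-\Pi)(1-\Pi^\sharp)=1+(2\Pi-1)(\Pi^\sharp-\Pi)\;,
\]
which satisfies $W\Pi^\sharp=\Pi W$. By Lemma~\ref{l:projections}, $W-1$ is a smoothing operator that lowers both $v$ and the degree. So $W$ is invertible, $W^{-1}-1$ has the same properties, and the Fredholm determinants of $W$ on $\Omega^\ev$ and $\Omega^\od$ are equal to one.

Define $A=WA^\sharp W^{-1}$. It commutes with $\Pi$ and satisfies~(i). On $\Omega'$ it equals $WD^\sharp W^{-1}$, and~(ii) follows from Lemma~\ref{l:triangular}-(iii). On $K$ it equals $W\Gamma W^{-1}$, and~(iii) follows because $\Gamma$ preserves $v$.
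\end{proof}

\begin{Lem}\label{l:norms}
The norm $|\cdot|_J$ on $\det K\cong\det H(M;V)$ corresponds to $|\cdot|_\Gamma$ via~\eqref{e:lines}.
\end{Lem}

\begin{proof}
By \eqref{e:EkK} and property~(c) of Section~\ref{ss:lines}, it is enough to show that the isomorphisms
\[
\det K\cong\det\Omega(0)\cong\det E_1(0)
\]
preserve the norms defined by $J$ and $\Gamma$. For the first one, this holds by Lemma~\ref{l:A}-(iii).

For the second one, write $\Omega(0)=C_-\oplus C_+$, where $C_-$ and $C_+$ are the sums of the components with $u<q/2$ and $u>q/2$. They are subcomplexes for $d_{0,1}$. The isomorphism $\Gamma:C_-\to C_+$ reverses the parity and anticommutes with $d_{0,1}$. So it gives isomorphisms
\[
\det C_+\cong(\det C_-)^{-1}\;,\qquad\det H(C_+)\cong(\det H(C_-))^{-1}\;,
\]
which correspond to each other by naturality. In this way, $\det\Omega(0)$ and $\det E_1(0)$ are compatibly identified with $\C$. On both lines, $|\cdot|_\Gamma$ becomes the absolute value.
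\end{proof}

\subsection{Proof of Theorem~\ref{mt:torsion}}\label{ss:proof}

By Lemma~\ref{l:norms}, we have to prove that
\begin{equation}\label{e:goal}
T_\calF\,|\cdot|_J=T(g)\,|\cdot|_{L^2}
\end{equation}
on $\det H(M;V)$. Proposition~\ref{p:defect} will be applied to a mapping cone.

Let $U^r$ be the space of harmonic forms of degree $r+1$. Since $\chi(M)=0$, we have $\dim U^\ev=\dim U^\od$, and we can choose a unitary odd involution $J_0$ of $U$. On $C=\Omega\oplus U$, consider the acyclic differential
\[
\partial(\omega,y)=(d\omega+y,0)\;.
\]
Its Laplacian is $(\Delta+\Pi_\Delta)\oplus1$, where $\Pi_\Delta$ is the orthogonal projection onto the harmonic forms. Thus
\begin{equation}\label{e:DeltaC}
\nu(\Delta_{C,r})={\det}'\Delta_r\;.
\end{equation}

Because $\Omega'$ is acyclic, there are linear maps $\beta:U^r\to\Omega'\cap\Omega^r$ such that $d\beta y=(1-\Pi)y$. Let $S(\omega,y)=(\omega+\beta y,y)$. This automorphism of $C$ preserves the degree, and its Fredholm determinant is one in each degree. The differential $\partial'=S\partial S^{-1}$ is given by
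\[
\partial'(\omega,y)=(d\omega+\Pi y,0)\;.
\]
So $(C,\partial')$ is the direct sum of $(\Omega',d)$ and $K\oplus U$. The latter is the mapping cone of the restriction of $\Pi$ to the harmonic forms, which is an acyclic complex of finite dimension. Choose $\kappa$ on $K\oplus U$ as in property~(a) of Section~\ref{ss:lines}, and define
\[
D'=A|_{\Omega'}\oplus(\partial'+\kappa)|_{K\oplus U}\;,\qquad D=S^{-1}D'S\;.
\]

By Lemma~\ref{l:A}-(ii), $D'-\partial'$ lowers the degree. Moreover the component of degree zero of $(D')^2$ equals $\square$ on $\Omega'$, and the identity on $K\oplus U$. Therefore $D$ satisfies the hypotheses of Proposition~\ref{p:defect}, with $\nu(\square_{C,r})=|{\det}'\square_r|$. From \eqref{e:DeltaC} and Corollary~\ref{c:TF} we get
\begin{equation}\label{e:ratio}
\left(\frac{T_\calF}{T(g)}\right)^2=\frac{\nu(D^+)}{\nu(D^-)}=\frac{\nu(D'^+)}{\nu(D'^-)}\;.
\end{equation}

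To compute this ratio, consider the even automorphism $Z=(J\oplus J_0)(\partial'+\kappa)$ of $K\oplus U$, and extend it by the identity on $\Omega'$. Then
\[
D'=(A\oplus J_0)\,Z\;.
\]
Let $z$ be the determinant of $Z$ on the even part of $K\oplus U$. Both factors of $Z$ are odd involutions, and so they conjugate $Z$ to $Z^{-1}$. Hence the determinant of $Z$ on the odd part is $z^{-1}$. Then Lemma~\ref{l:nu}, Lemma~\ref{l:A}-(i) and~\eqref{e:ratio} yield
\begin{equation}\label{e:z}
T_\calF=|z|\,T(g)\;.
\end{equation}

Finally, take a non-zero $x\in\det(K\oplus U)^\ev$. By properties~(a) and~(b) of Section~\ref{ss:lines}, the element $x\otimes((\partial'+\kappa)x)^{-1}$ is the canonical isomorphism from the determinant line of the harmonic forms to $\det K$. Since $J_0$ is unitary, the norm of this element defined by $J\oplus J_0$ is the ratio $|\cdot|_J/|\cdot|_{L^2}$. But
\[
(\partial'+\kappa)x=z\,(J\oplus J_0)x\;,
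\]
so that this norm is $|z|^{-1}$. Together with \eqref{e:z}, this gives \eqref{e:goal}, and Theorem~\ref{mt:torsion} is proved.

\begin{proof}[Proof of Corollary~\ref{mc:CM}]
If $\det V$ has a flat metric, then the Ray-Singer norm equals the Reidemeister norm \cite{Muller93}, \cite{BismutZhang}; the unitary case is due to Cheeger \cite{Cheeger79} and M\"uller \cite{Muller78}. For $V=\C$, the Reidemeister norm is defined by the integral bases of the cochain complex of a triangulation. Its value at $e$ is the right hand side of \eqref{e:class number}, as follows from the Smith normal form.
\end{proof}

\begin{Rem}\label{r:even}
Let $N$ be a lens space of dimension $3$ whose fundamental group has order $k$. Consider the foliation of codimension two of $S^2\times N$ by the copies of $N$, and let $V=\C$. The transverse metric, the terms $E_j$ for $j\geq1$, and the generator $e$ are independent of $k$. However the right hand side of \eqref{e:class number} equals $k^2$. So there is no formula like \eqref{e:class number} in even codimension.
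\end{Rem}

\section{Asymptotics of the analytic torsion}\label{s:asymptotics}

This section contains the proof of Corollary~\ref{mc:adiabatic}; thus $V=\C$. Let $\Theta_h$ be the multiplication by $h^u$ on each $\Omega^{u,v}$. The $L^2$ norm of $g_h$ is given by $\|\omega\|_h=h^{-q/2}\|\Theta_h\omega\|$. Let $Q_h$ be the $g$-orthogonal projection onto the image by $\Theta_h$ of the space of $g_h$-harmonic forms. We need the following results of \cite[Sections~1 and~5]{AK}.

\begin{Thm}[\'Alvarez L\'opez-Kordyukov \cite{AK}]\label{t:AK}
There are bigraded subspaces $\calH_2\supset\calH_3\supset\cdots\supset\calH_\infty$ of $\Omega$ such that:
\begin{itemize}

\item[(i)] For $2\leq k\leq\infty$, there is an isomorphism $E_k^{u,v}\cong\calH_k^{u,v}$. It maps the class of a form to the orthogonal projection of its component of bidegree $(u,v)$. Via these isomorphisms, $\calH_{k+1}$ is the space of harmonic representatives of the cohomology of $(\calH_k,d_k)$.

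\item[(ii)] As $h\downarrow0$, $Q_h$ converges to the orthogonal projection $Q_0$ onto $\calH_\infty$.

\end{itemize}
\end{Thm}

By Hodge theory in finite dimension, property~(i) gives $|\cdot|_k=T_k\,|\cdot|_{k+1}$ for $k\geq2$. Let $|\cdot|_{L^2,h}$ be the norm on $\det H(M;\C)$ defined by the $g_h$-harmonic forms. Since the Ray-Singer norm is independent of $h$, Theorem~\ref{mt:torsion} yields
\begin{equation}\label{e:all h}
T(g_h)\,|\cdot|_{L^2,h}=\|\cdot\|_\calF=\Bigl(\prod_{k\geq1}T_k\Bigr)\,|\cdot|_\infty\;.
\end{equation}

Fix $r$, and choose closed $r$-forms $\omega_j\in\Omega_{u_j}$ whose classes form orthonormal bases of the spaces $E_\infty^{u,r-u}$. The form $h^{-u_j}\Theta_h\omega_j$ converges to the component of $\omega_j$ of transverse degree $u_j$. So, by Theorem~\ref{t:AK}, the forms $h^{-u_j}Q_h\Theta_h\omega_j$ converge to an orthonormal basis of $\calH_\infty^r$. On the other hand, the $g_h$-harmonic representative of $[\omega_j]$ is $\Theta_h^{-1}Q_h\Theta_h\omega_j$. Hence the exterior product of the classes $[\omega_j]$ has $L^2$ norm
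\[
(1+o(1))\prod_jh^{u_j-q/2}
\]
with respect to $g_h$. In the alternating product over $r$, the factors $h^{-q/2}$ cancel because $\chi(M)=0$. Therefore
\[
|\cdot|_{L^2,h}=(1+o(1))\,h^{\sum_{u,v}(-1)^{u+v}u\dim E_\infty^{u,v}}\;|\cdot|_\infty\;.
\]
Corollary~\ref{mc:adiabatic} now follows from \eqref{e:all h}.

\section{Transverse eta invariants}\label{s:eta}

To prove Theorem~\ref{mt:eta}, consider the operator $B^V=i\,\Gamma D^\sharp$ on $\Omega^\ev$. By Lemma~\ref{l:triangular}, its square is $(D^\sharp)^2$, and it has the same principal symbol as $B_M^V$, which is self-adjoint. Similarly, the square of $B_\calF^V$ is $\Delta_1^\sharp$. Write $\Tr_\ev$ for the trace on the part of even degree.

\begin{Lem}\label{l:eta}
For every $\lambda\in\C$, we have:
\begin{itemize}
\item[(i)] $\Tr_\ev\bigl(i\,\Gamma D^\sharp\,\Pi_\lambda^\sharp\bigr)$ is equal to the trace of $B_\calF^V$ on $E_1^\ev(\lambda)$.
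\item[(ii)] $\Tr_\ev\Pi_\lambda^\sharp\equiv\dim E_1^\ev(\lambda)$ modulo $2$.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma~\ref{l:projections}, $\Pi_\lambda^\sharp=P_\lambda+P'+P''$, where $P'$ decreases $v$ by one, and $P''$ decreases it by at least two. Only the components that preserve $v$ contribute to a trace. So, with the notation of \eqref{e:abc},
\[
\Tr_\ev\bigl(i\,\Gamma D^\sharp\,\Pi_\lambda^\sharp\bigr)
=\Tr_\ev(i\,\Gamma bP_\lambda)+\Tr_\ev(i\,\Gamma aP')\;.
\]
Since $\Pi_\lambda^\sharp$ is a projection, we have $P'=P_\lambda P'+P'P_\lambda$, and thus $P_\lambda P'P_\lambda=0$. As $\Gamma a$ commutes with $P_\lambda$, the last trace vanishes.

The operator $G=iP_\lambda\Gamma b$ on $\Omega(\lambda)$ is even and commutes with $a$. It induces $i\,\Gamma(d_1+\delta_1^\sharp)$ on the cohomology $E_1(\lambda)$. Hence these two operators have the same supertrace. Both anticommute with the odd involution $\Gamma$, and so their supertraces are twice their traces on the even parts. This proves~(i).

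Finally, $\Tr_\ev\Pi_\lambda^\sharp=\dim\Omega^\ev(\lambda)$, which exceeds $\dim E_1^\ev(\lambda)$ by the rank of $a$ on $\Omega(\lambda)$. This rank is even, because $\Gamma$ identifies the contributions of the transverse degrees $u$ and $q-u$.
\end{proof}

For $\lambda\notin(-\infty,0]$, the traces in Lemma~\ref{l:eta}-(i) equal $\sqrt\lambda$ times the difference between the multiplicities of $\sqrt\lambda$ and $-\sqrt\lambda$. The values $\lambda\in(-\infty,0]$ correspond to the eigenvalues with zero real part, and for them we use Lemma~\ref{l:eta}-(ii). Thus we get the following.

\begin{Cor}\label{c:eta}
We have $\eta(B_\calF^V,z)=\eta(B^V,z)$ for $\re z>n$, and $m(B_\calF^V)\equiv m(B^V)$ modulo $2$.
\end{Cor}

\begin{proof}[Proof of Theorem~\ref{mt:eta}]
The following is known for elliptic differential operators of order one with self-adjoint principal symbol on a closed manifold \cite{APS}, \cite{Gilkey}. The eta function has a meromorphic extension to $\C$ that is regular at zero. Along a smooth family of such operators, $\xi$ is a smooth function with values in $\C/\Z$. Its derivative is the integral of a density that is locally determined by the family, and is additive for direct sums.

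Therefore Corollary~\ref{c:eta} gives the first assertion of the theorem, as well as $\xi(B_\calF^V)=\xi(B^V)$. Now let $V$ be unitary, with its flat metric, and consider the family $B_t^V=(1-t)B^V+tB_M^V$ for $0\leq t\leq1$. In any local flat unitary frame of $V$, it is the direct sum of $\rk V$ copies of $B_t^\C$. Hence $\xi(B_t^V)-\rk V\cdot\xi(B_t^\C)$ is independent of $t$, and the result follows.
\end{proof}

\end{document}
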